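\documentclass[reprint,prl,twocolumn,nofootinbib,aps]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools,braket}
\usepackage[colorlinks=true]{hyperref}

\newcommand\eq[1]{\begin{align}#1\end{align}}
\newcommand\Ct{\mathcal{C}}
\newcommand\Rt{\mathcal{R}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\ptyp{\phi_{\rm typ}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title{Exact relations between Hilbert-space return probability and real-space autocorrelations in noisy spin chains with weak links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an ergodic spin chain, the rate function of the disorder-averaged Hilbert-space return probability has been proposed to saturate as a power $[\Ct(t)]^\alpha$ of the spin autocorrelation, with $\alpha$ unknown and non-universal. We prove this relation, and determine its exponent and amplitude, for interacting spin-conserving chains with noisy exchange and static weak links. In the subdiffusive regime, $\alpha=z/(2z-2)$, where $z>2$ is the dynamical exponent, and the amplitude also depends on $z$ alone. In the diffusive regime, $\alpha=1$ and the amplitude is $\zeta(3/2)$. A typical sample has $\alpha=1$ and amplitude $\zeta(1+1/z)$ in both regimes, so the average and typical exponents separate precisely at the onset of subdiffusion. For an arbitrary distribution of couplings we obtain the rate function up to a logarithmic factor and show that $1/2\le\alpha\le1$.
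\end{abstract}

\maketitle

The slow relaxation of disordered quantum spin chains can be followed in real space or in Hilbert space. In real space, rare bottlenecks lead to subdiffusion and to anomalous tails in local autocorrelations~\cite{agarwal,gopal}. In Hilbert space, the basic question is how probability leaks away from an initial spin configuration~\cite{torres,creed}. Its simplest measure is the return probability, which is now accessible on quantum processors~\cite{lunkin}.

Pain, Khanwal and Roy~\cite{pkr} proposed that the return probability $\Rt$ and the spin autocorrelation $\Ct$ are tied together at late times by
\eq{
\phi(t)\equiv\lim_{L\to\infty}\frac1L\ln\frac{\overline{\Rt(t)}}{\overline{\Rt_\infty}}\sim[\Ct(t)]^\alpha\,,
\label{eq:pkr}
}
where $L$ is the system size and the overline is the disorder average. Their derivation rests on a large-deviation ansatz and a scaling conjecture, both supported numerically on small systems. It leaves $\alpha$ as an undetermined, non-universal number in $(0,2]$.

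More is known without disorder. The return probability of a conserved density enters the spectral form factor, where it has been evaluated as the partition function of free modes~\cite{friedman,winer}. Diffusive tails also appear in participation entropies~\cite{liu}. The free-mode formula has been proved for the clean Heisenberg ferromagnet in one, two and three dimensions~\cite{ns,klippel,cgs}, and through the mapping recalled below, Ref.~\cite{ns} gives $\alpha=1$ for a clean noisy chain. With weak links, the one-particle problem and the associated spin-wave approximation were worked out long ago~\cite{bsw,abso}. To our knowledge, none of the existing results determines $\overline{\Rt}$ in a subdiffusive chain, the regime that motivates Eq.~\ref{eq:pkr}.

In this work, we solve this problem for noise-driven unitary dynamics, without any ansatz. We find that $\alpha$ is fixed by the transport exponent. We also find that the free-mode formula, which we prove for typical samples, gives the wrong power of time for $\overline{\Rt}$ throughout the subdiffusive regime.

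Our setting is an open chain of spins-1/2 with
\eq{
H(t)=H_Z+\sum_{i=1}^{L-1}\sqrt{w_i}\,\big[\xi_i(t)\sigma_i^+\sigma_{i+1}^-+{\rm h.c.}\big]\,.
\label{eq:model}
}
Here $H_Z$ is any function of the $\sigma^z_i$, for instance the Ising interactions and random fields of Ref.~\cite{pkr}. The $\xi_i$ are complex Gaussian white noises~\cite{bj}, with $\braket{\xi_i(t)\xi^*_j(t')}_\xi=\delta_{ij}\delta(t-t')$ and $\braket{\xi\xi}_\xi=0$. The rates $w_i\in(0,1]$ are static, independent and identically distributed, and we call $r_i=1/w_i$ the resistance of bond $i$. Each noise history generates a unitary $U(t)$. With $\ket{\vec s}$ the $\sigma^z$-product states,
\eq{
\Rt(t)&=2^{-L}\sum_{\vec s}\big\langle|\braket{\vec s|U(t)|\vec s}|^2\big\rangle_\xi\,,\\
\Ct(t)&=\lim_{L\to\infty}\frac{1}{L2^L}\sum_i\overline{\big\langle\Tr[\sigma_i^z(t)\sigma_i^z]\big\rangle_\xi}\,.
}
Alongside $\phi$ we consider the typical rate $\ptyp=\lim_{L\to\infty}L^{-1}\overline{\ln[\Rt(t)/\Rt_\infty]}$. We define $\alpha=\lim_{t\to\infty}\ln\phi/\ln\Ct$, and write $\simeq$ when a ratio tends to one.

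Weak links are modelled, as usual, by a power-law tail,
\eq{
{\rm Prob}(w\le x)\simeq c\,x^a\,,\qquad x\to0\,,\quad a>0\,.
\label{eq:tail}
}
Then $\Ct\sim t^{-1/z}$, with $z=2$ for $a>1$ and $z=1+1/a$ for $a<1$. At $a=1$ one has $z=2$ with a logarithmic correction~\cite{bsw,abso}. Our central result is
\eq{
\phi(t)\simeq
\begin{cases}
\zeta(3/2)\,\Ct(t)\,, & a>1\,,\\[2pt]
\mathcal A\,[\Ct(t)]^{z/(2z-2)}\,, & a<1\,,
\end{cases}
\label{eq:main}
}
where, with $a=1/(z-1)$ and $\nu=1-1/z$,
\eq{
\mathcal A=\frac1\nu\sqrt{\frac{\Gamma(1+a)}{\Gamma(2-a)}}
\left[\frac{\Gamma(\nu)\Gamma(1+\nu)}{\Gamma(2-\nu)}\right]^{1/(2\nu)}.
\label{eq:amp}
}
At $a=1$ we obtain $\alpha=1$ but not the amplitude. In contrast, a typical sample obeys
\eq{
\ptyp(t)\simeq\zeta(1+1/z)\,\Ct(t)\qquad\text{for every }a>0\,.
\label{eq:typ}
}

The tail in Eq.~\ref{eq:tail} can be dispensed with at the cost of a logarithm. Define
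\eq{
g(x)=\frac{1-e^{-x}}{x}\,,\qquad\gamma(t)=\overline{g(tw)}\,.
}
For \emph{every} distribution of the rates, at large enough $t$,
\eq{
K^{-1}\sqrt\gamma&\le\phi\le K\sqrt\gamma\,\ln(1/\gamma)\,,\label{eq:gen1}\\
\Ct\ln2&\le\phi\le K\sqrt{\Ct}\,\ln(1/\Ct)\,,\label{eq:gen2}
}
where $K$ denotes an absolute constant.

These results have three consequences. First, $\alpha$ lies in $[1/2,1]$ whenever it exists, and Eq.~\ref{eq:main} shows that this interval cannot be narrowed. Second, the exponent and the amplitude in Eq.~\ref{eq:main} are independent of $H_Z$, of $c$, and of the bulk of the distribution. Third, for $z>2$,
\eq{
\phi\sim t^{-1/(2z-2)}\,,\qquad\ptyp\sim t^{-1/z}\,.
}
Averaging $\Rt$ and averaging $\ln\Rt$ therefore give the same exponent in a diffusive chain and different exponents in a subdiffusive one.

We now derive the subdiffusive case of Eq.~\ref{eq:main}. The technical estimates, and the proofs of the other statements, are in the Supplementary Material (SM). There are two steps:
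\begin{itemize}
\item[(i)] we bound the return probability of each sample, from both sides, by a product over segments of the chain;
\item[(ii)] we let the disorder choose the segments, which turns the average into a renewal problem.
\end{itemize}

The noise average gives a Lindblad equation with jump operators $\sqrt{w_i}\,\sigma_i^\pm\sigma_{i+1}^\mp$. Diagonal density matrices stay diagonal and commute with $H_Z$. They evolve with $e^{-t\Hc}$, where
\eq{
\Hc=\sum_iw_ih_{i,i+1}\,,\qquad h_{xy}=1-P_{xy}\,,
}
and $P_{xy}$ swaps two spins. This is the symmetric exclusion process, or equivalently a Heisenberg ferromagnet at inverse temperature $t$. On linear functions of $\vec s$, $\Hc$ acts as the Laplacian $\Delta$ with quadratic form $\sum_iw_i|\psi_{i+1}-\psi_i|^2$. Hence
\eq{
2^L\Rt=Z\equiv\Tr\,e^{-t\Hc}\,,\qquad\Ct=\lim_{L\to\infty}\tfrac1L\overline{\Tr\,e^{-t\Delta}}\,.
}
Since $Z\to L+1$ as $t\to\infty$, we have $\phi=\lim L^{-1}\ln\overline Z$ and $\ptyp=\lim L^{-1}\overline{\ln Z}$. Both limits exist by subadditivity, because deleting a bond increases $Z$.

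For step (i), divide the chain into consecutive \emph{cells} $j=1,\dots,m$. Cell $j$ has $\ell_j$ sites and total internal resistance $\rho_j$, and a bond of rate $\tilde w_j$ joins it to the next cell. We use Lieb's coherent-state argument~\cite{lieb}. Let $\ket{\mathbf n}$ be the product state in which all spins of cell $j$ point along a unit vector $\mathbf n_j$. The uniform average of $\prod_j(\ell_j+1)\ket{\mathbf n}\!\bra{\mathbf n}$ is a projector, and $\braket{\mathbf n|\Hc|\mathbf n}=\sum_j\tilde w_j(1-\mathbf n_j\cdot\mathbf n_{j+1})/2$. The variables $(1-\mathbf n_j\cdot\mathbf n_{j+1})/2$ are independent and uniform on $[0,1]$. Jensen's inequality therefore gives
\eq{
Z\ge\prod_{j\le m}(\ell_j+1)\prod_{j<m}g(t\tilde w_j)\,.
\label{eq:lower}
}

The key ingredient is an upper bound of the same form. Let $Y_j(t)=\sum e^{-tE}$, with one term for each SU(2) multiplet of the isolated cell $j$. In Sec.~I of the SM we prove that, for $0<\epsilon<1/2$ and $t'=(1-2\epsilon)t$,
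\begin{multline}
Z\le(\ell_1+1)\prod_{j\le m}Y_j(t')\\
\times\prod_{j<m}\Big[1+\ell_{j+1}\Big(g(t\tilde w_j)+\frac1{\ell_j}+\frac{\rho_j+\rho_{j+1}}{\epsilon t}\Big)\Big].
\label{eq:upper}
\end{multline}
A cell that has equilibrated internally has $Y_j\approx1$. Both bounds then give a weak link the weight $\ell\,g(t\tilde w)$, with the same coefficient.

For step (ii), fix $u>0$ and cut exactly those bonds with $tw\le u$. Put $p_u={\rm Prob}(tw\le u)$ and $\gamma_u=\overline{g(tw)\one_{tw\le u}}$. Averaging Eq.~\ref{eq:lower} and summing over $L$ gives
\eq{
\sum_Le^{-\omega L}\,\overline{Z}\ge\sum_{m\ge1}\gamma_u^{m-1}\Sigma^m\,,
}
where
\eq{
\Sigma=\sum_{\ell\ge1}(\ell+1)(1-p_u)^{\ell-1}e^{-\omega\ell}\ge(e^\omega-1+p_u)^{-2}\,.\nonumber
}
The sum over $L$ converges for every $\omega>\phi$, which forces $\gamma_u\Sigma<1$. Thus, for any distribution,
\eq{
e^{\phi}\ge1-p_u+\sqrt{\gamma_u}\,.
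\label{eq:renewal}
}
For $a<1$ we have $\gamma=\int_0^1dv\,\overline{e^{-twv}}\simeq c\,\Gamma(1+a)t^{-a}/(1-a)$. Moreover $p_u=O(u^a\gamma)$ and $\gamma-\gamma_u=O(u^{a-1}\gamma)$. Taking $t\to\infty$ and then $u\to\infty$ gives $\liminf\phi/\sqrt\gamma\ge1$. Section II of the SM averages Eq.~\ref{eq:upper} and proves $\limsup\phi/\sqrt\gamma\le1$. Therefore
\eq{
\phi(t)\simeq\sqrt{\gamma(t)}\simeq\sqrt{\frac{c\,\Gamma(1+a)}{1-a}}\;t^{-a/2}\,.
\label{eq:phi-sub}
}
The one-particle asymptotics~\cite{bsw,abso}, rederived in Sec.~VI of the SM, are
\eq{
\Ct(t)\simeq\frac{\nu^{2\nu}\,\Gamma(2-\nu)}{\Gamma(\nu)\Gamma(1+\nu)}\big[c\,\Gamma(1-a)\,t^{-a}\big]^{\nu}\,,
\label{eq:C-sub}
}
with $\nu=1/(1+a)$. Eliminating $ct^{-a}$ between Eqs.~\ref{eq:phi-sub} and \ref{eq:C-sub} yields Eqs.~\ref{eq:main} and \ref{eq:amp} for $a<1$.

The square root has a simple interpretation. A bond that stays blocked until time $t$ costs a probability of order $\gamma$. If such bonds are a distance $\ell$ apart, each gains one factor of $\ell$ from its position and another from the extra conserved magnetisation that it creates. The balance $\gamma\ell^2\sim1$ gives a spacing $t^{a/2}$, compared with $t^a$ in a typical sample. This spacing is shorter than the transport length $t^{1/z}$ exactly when $a<1$.

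We add three remarks on other dynamics. First, the exponents do not rely on the SU(2) symmetry of $\Hc$. Suppose each exchange rate is multiplied by a function of the other nearby spins that is bounded above and away from zero. Then $\phi$ and $\Ct$ keep their decay exponents (SM, Sec.~VI), so $\alpha$ is unchanged.

Second, there is an elementary example without a conservation law. Let the noise flip single spins at rates $h_i>0$ and adjacent pairs at rates $w_i$, all drawn independently. The generator $\sum_i[h_i(1-\sigma^x_i)+w_i(1-\sigma_i^x\sigma^x_{i+1})]$ is a classical Ising energy. With $u=\overline{e^{-2tw}}$ and $v=\overline{e^{-2th}}$, the transfer matrix for $\overline Z$ has diagonal entries $1,v$ and off-diagonal entries $u\sqrt v$, while $\Ct=u^2v$. Hence $(e^\phi-1)(e^\phi-v)=\Ct$. It follows that $\phi\simeq\Ct$ for any form of decay, including stretched exponentials.

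Third, Eq.~\ref{eq:pkr} cannot hold for every chain whose spins relax. Let the noise flip a spin at unit rate only when its neighbours are antiparallel. The domain walls then perform a clean exclusion process, so $\phi\sim t^{-1/2}$~\cite{ns}. However, Spohn proved that the spin autocorrelation of this kinetic Ising model is at most $e^{-c'\sqrt t}$ at late times, for some $c'>0$~\cite{spohn}. No $\alpha>0$ relates the two.

To summarise, we proved the proposed relation between return probability and autocorrelation for noisy chains with weak links, and found its exponent and amplitude on both sides of the diffusion--subdiffusion transition. On the subdiffusive side, the averaged return probability saturates with a slower power law than that of a typical sample.

Our proofs use the noise, and do not cover the static and Floquet models simulated in Ref.~\cite{pkr}. The balance $\gamma\ell^2\sim1$ involves only the statistics of bottlenecks and the counting of magnetisation sectors. We therefore conjecture that $\alpha=z/(2z-2)$ also holds in spin-conserving Floquet chains whose bottlenecks are single weak bonds. Extended insulating regions store additional memory, and it remains open how they change the average.

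\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\onecolumngrid

\begin{center}
{\bf\large Supplementary Material}
\end{center}

Section I proves Eq.~\ref{eq:upper}. Section II completes the proof of Eq.~\ref{eq:phi-sub} and proves Eqs.~\ref{eq:gen1} and \ref{eq:gen2}. Sections III and IV prove Eq.~\ref{eq:typ}, Sec.~V treats the diffusive case of Eq.~\ref{eq:main}, and Sec.~VI derives the asymptotics of $\Ct$. We write $n_x=(1+\sigma^z_x)/2$ and $a_1=\min(a,1)$, so that $1/z=a_1/(1+a_1)$.

\section*{I. Upper bound for a fixed sample}

For three distinct sites,
\[
h_{xy}/r+h_{yv}/r'\ge h_{xv}/(r+r')\,.
\]
Both sides vanish when the three spins are aligned. With one up spin or one down spin, the claim reads $|\psi_x-\psi_y|^2/r+|\psi_y-\psi_v|^2/r'\ge|\psi_x-\psi_v|^2/(r+r')$, which is the Cauchy--Schwarz inequality. Iterating gives the one-dimensional moving-particle lemma~\cite{chen}: for any positive rates,
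\eq{
h_{xy}\le\rho_{xy}\,\Hc_{[x,y]}\,.
\label{s:series}
}
Here $\rho_{xy}$ is the total resistance between $x$ and $y$, and $\Hc_{[x,y]}$ contains the bonds between them.

Consider one cell with $\ell$ sites and resistance $\rho$. On states of total spin $\ell/2-n$ we have $\sum_{x<y}h_{xy}=n(\ell-n+1)\ge n\ell/2$, and there are at most $\binom\ell n$ such multiplets. Summing Eq.~\ref{s:series} over pairs, as in Ref.~\cite{ns}, gives
\eq{
\Hc\ge\frac{n}{\rho\ell}\,,\qquad1\le Y(t)\le\big(1+e^{-t/(\rho\ell)}\big)^\ell\,,\qquad Y\le Z\le(\ell+1)Y\,.
\label{s:gap}
}

Now consider the whole chain, and let $\Hc_j$ be the Hamiltonian of cell $j$ and $\mathbf S_j$ its total spin. Combine the bond $\tilde w_j$ with $\epsilon\Hc_j+\epsilon\Hc_{j+1}$. Apply Eq.~\ref{s:series} to this operator, and average over $x$ in cell $j$ and $y$ in cell $j+1$. This shows that $t\Hc\ge\sum_jX_j$, with $X_1=t'\Hc_1$ and
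\eq{
X_{j+1}=t'\Hc_{j+1}+J_j\bar h_j\,,\qquad
\bar h_j=\frac12-\frac{2\,\mathbf S_j\cdot\mathbf S_{j+1}}{\ell_j\ell_{j+1}}\,,\qquad
\frac1{J_j}=\frac1{t\tilde w_j}+\frac{\rho_j+\rho_{j+1}}{\epsilon t}\,.
}
Only $X_m$ acts on the last cell. We split it off with the Golden--Thompson inequality, trace over that cell, and repeat. This gives a bound similar in spirit to the Markov entropy decomposition~\cite{ph},
\eq{
Z\le\Tr\,e^{-X_1}\prod_{j<m}\big\|\Tr_{j+1}\,e^{-X_{j+1}}\big\|\,.
\label{s:gt}
}

Write $\ell=\ell_j$, $\ell'=\ell_{j+1}$ and $J=J_j$. Since $X_{j+1}$ is a positive combination of the $1-P_{xy}$, the operator $e^{-X_{j+1}}$ is a convex combination of permutations. The partial trace of a permutation is a power of two times a permutation of the remaining sites. Thus $\Tr_{j+1}e^{-X_{j+1}}$ is a positive combination of permutations of cell $j$. Its norm is its eigenvalue on the symmetric multiplet, $S_j=\ell/2$.

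To compute this eigenvalue, note that $\bar h_j$ commutes with $\Hc_{j+1}$. Take a multiplet of cell $j+1$ with spin $s/2\le\ell'/2$. The combined spin is $(\ell+s)/2-k$ with $0\le k\le\min(\ell,s)$. It has degeneracy $d_k=\ell+s+1-2k$, and on it
\eq{
\bar h_j=\frac{\ell'-s}{2\ell'}+\frac{k(\ell+s+1-k)}{\ell\ell'}\ge\frac{v_k}{\ell\ell'}\,,\qquad v_k=k(\ell+s-k)\,.
}
Since $v_k-v_{k-1}=d_k$ and $v_k\le\ell\ell'$,
\eq{
\frac1{\ell+1}\sum_kd_k\,e^{-Jv_k/(\ell\ell')}
\le\frac1{\ell+1}\Big[\ell+s+1+\int_0^{\ell\ell'}\!dv\,e^{-Jv/(\ell\ell')}\Big]
\le1+\frac{\ell'}{\ell}+\ell'g(J)\,.
}
The sum over the multiplets of cell $j+1$ supplies the factor $Y_{j+1}(t')$. The derivative of $v\mapsto g(1/v)$ lies in $[0,1]$, so $g(J_j)\le g(t\tilde w_j)+(\rho_j+\rho_{j+1})/(\epsilon t)$. Inserting these bounds and $\Tr\,e^{-X_1}\le(\ell_1+1)Y_1(t')$ in Eq.~\ref{s:gt} proves Eq.~\ref{eq:upper}.

\section*{II. Disorder average}

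\emph{A renewal criterion.} Generate cells from left to right by a stopping rule that reads the bonds in order and restarts after each cut. The cells, each with its terminal bond $\tilde w$, are then independent and identically distributed. Suppose the rule ensures $\ell\le M$ and $\rho\le\rho_*$, and set
\eq{
\Lambda=M\rho_*/t\,,\qquad\beta=1+2\Lambda/\epsilon\,,\qquad y=1/\ell+g(t\tilde w)\,.
}
For any $\kappa,\omega>0$, we claim that
\eq{
Q\equiv\overline{Y(t')\,(\beta+\ell/\kappa)(1+\kappa y)\,e^{-\omega\ell}}\le1\quad\Longrightarrow\quad\phi(t)\le\omega\,.
\label{s:crit}
}
Indeed, the square bracket in Eq.~\ref{eq:upper} is at most $\beta+\ell_{j+1}y_j\le(\beta+\ell_{j+1}/\kappa)(1+\kappa y_j)$. Detaching the incomplete cell at the right end costs a factor of at most $2^M$. Summing over the number $m$ of complete cells gives $e^{-\omega L}\overline Z\le2^M(M+1)\sum_{m=0}^LQ^m$, which proves the claim.

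The \emph{greedy rule} cuts at the first $k$ for which $r_1+\dots+r_k>\rho_*$ or $k=M$. Let $q=\overline{\min(r/\rho_*,1)}$. Markov's inequality, followed by summation by parts, gives
\eq{
{\rm Prob}(\ell\le k)\le kq\quad(k<M)\,,\qquad\overline{\ell^{-1}\one_{\ell<M}}\le q(1+\ln M)\,.
\label{s:short}
}
Choose $\epsilon=1/4$, $M\ge3$ and $\rho_*=t/(8M\ln M)$. Then $\beta\le2$, and Eq.~\ref{s:gap} gives $Y(t')\le e^{1/M}$. Take $\kappa=\eta/\omega$ with $0<\eta\le1$, and assume $\omega M\ge1$.

Since $\overline{g(t\tilde w)\one_{\ell=k}}\le\gamma$, the terms of $Q$ containing $g$ are bounded by
\[
e^{1/M}\gamma\sum_{k\ge1}(2\kappa+k)e^{-\omega k}\le e^{1/M}(1+2\eta)\,\gamma/\omega^2\,.
\]
The other terms are at most $e^{1/M}$ times the average of $[3+\omega\ell/\eta+2\eta/(\omega\ell)]e^{-\omega\ell}$. This expression is at most $(6/\eta)\,\omega Me^{-\omega M}$ for $\ell=M$, and at most $4/\eta+2M/\ell$ for $\ell<M$. Using Eq.~\ref{s:short},
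\eq{
Q\le e^{1/M}\Big[(1+2\eta)\frac\gamma{\omega^2}+\frac8\eta\big(qM\ln M+\omega Me^{-\omega M}\big)\Big]\,.
\label{s:Q}
}

\emph{Subdiffusive chains.} For $a<1$, take $\omega=(1+2\eta)\sqrt\gamma$ and $M=\lceil\gamma^{-1/2}\ln t\rceil$. Then $\omega M\to\infty$. Also $q=O(\rho_*^{-a})$, so
\[
qM\ln M\le t^{-a(1-a)/2+o(1)}\to0\,.
\]
Hence $\limsup Q\le1/(1+2\eta)<1$. Since $\eta$ is arbitrary, $\limsup\phi/\sqrt\gamma\le1$. This completes the proof of Eq.~\ref{eq:phi-sub}.

\emph{Arbitrary disorder: upper bound.} We use $1/(1+x)\le g(x)\le\min(1,1/x)$. Because $w>0$, $\gamma\to0$ as $t\to\infty$. Furthermore,
\[
q\le(t/\rho_*)\,\overline{\min(r/t,1)}\le16\gamma M\ln M\,.
\]
Take $\eta=1$, $M=\lfloor1/(20\sqrt\gamma\ln(1/\gamma))\rfloor$ and $\omega=10/M$. Equation~\ref{s:Q} gives $Q\le128/400+80e^{-10}+o(1)<1$. This proves the upper bound in Eq.~\ref{eq:gen1}.

\emph{Arbitrary disorder: lower bounds.} Under a Jordan--Wigner transformation, $\Hc$ becomes the free-fermion Hamiltonian with one-particle matrix $\Delta$, minus $2\sum_iw_in_in_{i+1}$. Thus $Z\ge\det(1+e^{-t\Delta})$. Since $\ln(1+x)\ge x\ln2$ on $[0,1]$, we obtain a bound of the type found by T\'oth~\cite{toth},
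\eq{
\phi\ge\ptyp\ge\Ct\ln2\,.
\label{s:ln2}
}

Next, for every integer $u\ge1$,
\eq{
\Ct\ge\frac{e^{-2}}{u+4/q_u}\,,\qquad q_u=\overline{\min(ur/t,1)}\,.
\label{s:tent}
}
To see this, call a stretch of bonds a ramp if it ends as soon as its resistance reaches $t/u$. The sum of $\min(ur/t,1)$ along a ramp is at most two, so its mean length is at most $2/q_u$ by Wald's identity. Build a function that rises from $0$ to $1$ along a ramp, linearly in the resistance, equals $1$ on $u$ sites, and returns to $0$ along a second ramp. Its energy is at most $2u/t$ and its squared norm is at least $u$. Placed end to end, these functions are orthogonal and have density at least $1/(u+4/q_u)$. By Jensen's inequality each contributes at least $e^{-2}$ to $\Tr\,e^{-t\Delta}$, which proves Eq.~\ref{s:tent}.

With $u=1$, Eq.~\ref{s:tent} gives $\gamma\le5e^2\Ct$. Together with Eq.~\ref{s:ln2} and the upper bound in Eq.~\ref{eq:gen1}, this proves Eq.~\ref{eq:gen2}.

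Finally, take $u=\lceil1/(4\sqrt\gamma)\rceil$, so that $p_u\le(1+u)\gamma\simeq\sqrt\gamma/4$. If $\gamma_u\ge\gamma/2$, the lower bound in Eq.~\ref{eq:gen1} follows from Eq.~\ref{eq:renewal}. Otherwise $\overline{(r/t)\one_{r<t/u}}\ge\gamma/2$. Then $q_u\ge u\gamma/2$, and the bound follows from Eqs.~\ref{s:ln2} and \ref{s:tent}.

\section*{III. Magnons in a single cell}

We follow the localisation and low-energy reduction of Refs.~\cite{cgs,ns}. For the uniform square lattice, Ref.~\cite{klippel} controls collisions through the square of the free Hamiltonian, and contacts through the moving-particle lemma. We need estimates of these two kinds that depend on the rates only through the total resistance.

Take a cell with $\ell\le M$ and $\rho\le\rho_*$, where $1\le\Lambda=M\rho_*/t\le M^{1/20}$. Let $\lambda_k$ be the nonzero eigenvalues of the Laplacian of the isolated cell. Let $\Delta^D$ be the submatrix of the full $\Delta$ on the cell minus its first site, with eigenvalues $\lambda_k^D$. Let $Z^D$ be the partition function of those sites when the first spins of this cell and the next are fixed to be down. Define
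\eq{
f(x)=-\ln(1-e^{-x})\,,\qquad\Phi(t)=\sum_kf(t\lambda_k)\,,\qquad\Phi^D(t)=\sum_kf(t\lambda^D_k)\,.
}
We show that, for $M$ larger than an absolute constant,
\eq{
Y(t)\le3e^{\Phi(t)}\,,\qquad Z^D(t)\ge\tfrac13e^{\Phi^D(t)}\,.
\label{s:magnon}
}
We have $\sum_k1/\lambda_k=\ell^{-1}\sum_{x<y}\rho_{xy}$, and the Cauchy--Schwarz inequality gives $|\psi_x|^2\le\rho\braket{\psi,\Delta^D\psi}$. Consequently
\eq{
\sum_k\frac1{t\lambda_k}\le\Lambda\,,\qquad\sum_k\frac1{t\lambda^D_k}\le\Lambda\,.
\label{s:green}
}

\emph{Reduction to few particles.} If $\ell\le\sqrt M$, Eq.~\ref{s:gap} gives $Y\le2$, so assume $\ell>\sqrt M$. Split the cell into at most $3\Lambda\ln M$ pieces of at most $M/(2\Lambda\ln M)$ sites. By Eq.~\ref{s:gap} each piece has $Z(t/2)\le M$, so $Y(t/2)\le e^{3\Lambda\ln^2M}$. Multiplets above the energy $E=6\Lambda\ln^2M/t$ therefore contribute at most one to $Y(t)$. By Eq.~\ref{s:gap}, the others have $n\le N\equiv\lceil6\Lambda^2\ln^2M\rceil<\ell/2$. Each of them contains exactly one state with $N$ up spins. Hence
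\eq{
Y(t)\le1+\sum_{E_k\le E}e^{-tE_k}\,,
\label{s:few}
}
where $E_k$ are the ordered eigenvalues in the $N$-particle sector.

\emph{Contacts are rare.} Let $\psi$ be a normalised $N$-particle state with $\braket{\Hc}\le E$. For $y>x$, conjugation by $P_{x+1,y}$ gives $\|n_xn_{x+1}\psi\|\le\|n_xn_y\psi\|+\|n_xh_{x+1,y}\psi\|$. Using $h^2=2h$ and Eq.~\ref{s:series},
\[
\braket{n_xn_{x+1}}\le2\braket{n_xn_y}+4\rho\braket{n_x\Hc_{[x+1,\ell]}}\,.
\]
For $y\le x$, the mirror argument gives the bound $2\braket{n_yn_{x+1}}+4\rho\braket{n_{x+1}\Hc_{[1,x]}}$. Average over $y$ and sum over $x$. Each bond term is then multiplied by the number of particles off that bond, so
\eq{
\sum_x\braket{n_xn_{x+1}}\le\frac{2N^2}\ell+4N\rho E\le\frac{6N^2}{\sqrt M}\equiv\vartheta^2\,.
\label{s:contact}
}
Note that $\vartheta\Lambda\to0$ as $M\to\infty$.

\emph{Comparison with bosons.} Regard $\psi$ as a symmetric function of $N$ coordinates that vanishes when two coincide. Let $H_0=\sum_i\Delta_i$ be the free-boson Hamiltonian, acting on all symmetric functions $F$. On distinct coordinates, $H_0$ differs from $\Hc$ only by hops onto occupied sites. If particles $i$ and $j$ occupy the bond $e=(x,x+1)$, these hops contribute
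\[
w_e\,[2F(x,x+1)-F(x,x)-F(x+1,x+1)]=-w_e\nabla_e^i\nabla_e^jF\,,
\]
where $\nabla^i_e$ is the difference across $e$ in coordinate $i$. With the norm taken over the other coordinates,
\[
\sum_{i\ne j}\sum_ew_e^2\,\|\nabla^i_e\nabla^j_eF\|^2\le\sum_{i\ne j}\braket{F,\Delta_i\Delta_jF}\le\|H_0F\|^2\,.
\]
The Cauchy--Schwarz inequality and Eq.~\ref{s:contact} now give
\eq{
|\braket{\psi,H_0F}-\braket{\Hc\psi,F}|\le\vartheta\,\|\psi\|\,\|H_0F\|\,.
}
There is thus a unique $\chi$ in the range of $H_0$, linear in $\psi$, with $H_0(\psi-\chi)=\Hc\psi$, and it satisfies $\|\chi\|\le\vartheta\|\psi\|$.

Let $E_k\le E$. On the span of the lowest $k$ eigenstates of $\Hc$, the map $\psi\mapsto\psi-\chi$ is injective, and $\|H_0(\psi-\chi)\|\le E_k\|\psi-\chi\|/(1-\vartheta)$. The min--max principle for $H_0^2$ gives $E_k\ge(1-\vartheta)E_k^0$, where $E_k^0$ are the boson levels. The zero mode absorbs the constraint on the particle number, so Eq.~\ref{s:few} gives $Y\le1+e^{\Phi((1-\vartheta)t)}$. Finally, $x/(e^x-1)\le1/x$ and Eq.~\ref{s:green} imply
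\[
\Phi((1-\vartheta)t)-\Phi(t)\le\Lambda\vartheta/(1-\vartheta)\to0\,.
\]
This proves the first half of Eq.~\ref{s:magnon}.

\emph{Trial states.} Consider free bosons with one-particle matrix $\Delta^D$ at zero chemical potential. By Eq.~\ref{s:green}, the mean particle number and the mean of $tH_0$ are both at most $\Lambda$. States with $n\le4\Lambda$ particles and $tH_0\le4\Lambda$ therefore carry at least half of the partition function $e^{\Phi^D}$.

For a normalised $F$ in their span at fixed $n$, the weight on coinciding coordinates is at most $\sum_{i<j}\rho\braket{F,\Delta_i^DF}\le16\Lambda^3/M$. Restricting $F$ to distinct coordinates gives a spin state. Its quadratic form is no larger than that of $F$, since it consists of a subset of the same non-negative terms. By the min--max principle, $tE_k\le tE_k^0+O(\Lambda^4/M)$ for all these levels. This proves the second half of Eq.~\ref{s:magnon}.

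\section*{IV. Typical return probability}

Divide the chain into $m$ cells by the greedy rule. Deleting the cut bonds gives $Z\le\prod_j(\ell_j+1)Y_j$. Compressing $\Hc$ to states in which the first spin of every cell is down gives $Z\ge\prod_jZ_j^D$.

By Eq.~\ref{s:green}, we may replace $f$ in $\Phi$ and $\Phi^D$ by $f_\Lambda(x)=f(\max(x,1/\Lambda))$. This function is monotone and lies between $0$ and $\ln(1+\Lambda)$. By interlacing, deleting one bond or one site changes $\Tr f_\Lambda(t\Delta)$ by at most $\ln(1+\Lambda)$. Equation~\ref{s:magnon} then gives
\[
|\ln Z-\Tr f_\Lambda(t\Delta)|\le Km\ln M\,.
\]
The greedy rule ensures $m\le1+L/M+\sum_i\min(r_i/\rho_*,1)$. Let $d\mathcal N$ be the density of states of $\Delta$, so that $\Ct=\int e^{-t\lambda}d\mathcal N$. We obtain
\eq{
\Big|\ptyp-\int f_\Lambda(t\lambda)\,d\mathcal N(\lambda)\Big|\le K(M^{-1}+q)\ln M\,.
\label{s:typ}
}
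Choose $\delta=1/(40z)$, $M=\lceil t^{1/z+\delta}\rceil$ and $\Lambda=M^{1/20}$. For large $t$ we have $\rho_*\ge t^{1-1/z+\delta}$, so $q=O(\rho_*^{-a_1}\ln\rho_*)=O(t^{-1/z-a_1\delta}\ln t)$. The right-hand side of Eq.~\ref{s:typ} is therefore $o(\Ct)$.

For fixed $n_0$ and large $\Lambda$, we have $\sum_{n\le n_0}e^{-nx}/n\le f_\Lambda(x)\le f(x)$ for all $x>0$. Thus
\eq{
\sum_{n\le n_0}\frac{\Ct(nt)}n\le\int f_\Lambda(t\lambda)\,d\mathcal N\le\sum_{n\ge1}\frac{\Ct(nt)}n\,.
}
By Sec.~VI, $\Ct(nt)/\Ct(t)\to n^{-1/z}$. Potter's bound~\cite{bgt} gives $\Ct(nt)/\Ct(t)\le2n^{-1/(2z)}$ for large $t$. Dominated convergence, followed by $n_0\to\infty$, proves Eq.~\ref{eq:typ}.

\section*{V. Diffusive regime}

Let $a>1$. Since $\phi\ge\ptyp$, only an upper bound is needed. Fix $1<p<\min(a,2)$ and a small $\epsilon$, and set
\[
\delta=(p-1)/100\,,\qquad M=\lceil t^{1/2+\delta}\rceil\,,\qquad b=t^{1/2-\delta}\,,\qquad D_k=\sum_{i\le k}(r_i-\bar r)\,.
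\]
Cut at the first $k$ with $|D_k|>b$ or $k=M$. We may take $\rho_*=\bar rM+b$. Then $\Lambda$ and $\beta$ are of order $t^{2\delta}$, and Eq.~\ref{s:magnon} applies at time $t'$. The von Bahr--Esseen inequality~\cite{vbe} states that $\overline{|D_k|^p}\le2k\,\overline{|r-\bar r|^p}$. With Doob's maximal inequality, it shows that Eq.~\ref{s:short} holds for this rule with $q=8\overline{r^p}\,b^{-p}$.

The $\lambda_k$ of a cell are the min--max values of $\|\nabla j\|^2/\sum_er_ej_e^2$, over bond currents with $j_0=j_\ell=0$. Summation by parts gives
\eq{
\sum_e(r_e-\bar r)j_e^2=\sum_eD_e\,(j_e^2-j_{e+1}^2)\le2b\,\|j\|\,\|\nabla j\|\,.
}
Hence $\lambda_k\ge\lambda_*(\pi k/\ell)$, where $\lambda_*(\theta)=\mu/(\bar r+2b\sqrt\mu)$ and $\mu=4\sin^2(\theta/2)$. Since $\lambda_*$ is increasing,
\eq{
\Phi(t')\le\ell\phi_1\,,\qquad\phi_1\equiv\int_0^\pi\frac{d\theta}\pi\,f\big(t'\lambda_*(\theta)\big)\simeq\zeta(3/2)\sqrt{\frac{\bar r}{4\pi t'}}\,.
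}
The last step is dominated convergence in $v=\theta\sqrt t$, using that $t\lambda_*$ is bounded below by a constant times $\min(v^2,v)$.

Apply Eq.~\ref{s:crit} with $\kappa=M$ and $\omega=(1+\epsilon)\phi_1$. Then
\[
Q\le3(\beta+1)\,\overline{[1+M/\ell+Mg(t\tilde w)]\,e^{-\epsilon\phi_1\ell}}\,.
\]
Cells with $\ell=M$ contribute $O(\beta Me^{-\epsilon\phi_1M})$, which vanishes because $\phi_1M$ is of order $t^\delta$. For the others, we distinguish whether the terminal resistance exceeds $b$:
\[
t\,\overline{g(t\tilde w)\one_{\ell<M}}\le b\,qM+M\,\overline{r\one_{r>b}}\le2b\,qM\,.
\]
Since $Mb/t=O(1)$, Eq.~\ref{s:short} bounds their contribution by $O(\beta qM\ln M)=O(t^{5\delta-(p-1)/2}\ln t)\to0$. Thus $\phi\le(1+\epsilon)\phi_1$ for large $t$. Letting $\epsilon\to0$ and using $\Ct\simeq\sqrt{\bar r/(4\pi t)}$ proves the first line of Eq.~\ref{eq:main}.

\section*{VI. Autocorrelation}

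The one-particle asymptotics are known~\cite{bsw,abso}. We derive them by the Riccati method~\cite{fl}, to fix the amplitude for the general tail in Eq.~\ref{eq:tail}.

Let $\Psi(k)=1-\overline{e^{-kr}}$. As $k\to0$, it behaves as $c\,\Gamma(1-a)k^a$ for $a<1$, as $ck\ln(1/k)$ for $a=1$, and as $\bar rk$ for $a>1$. Define $\sigma(s)$ by $\Psi(s/\sigma)=\sigma$. It varies regularly at $s=0$ with index $1/z=1-\nu$.

Gaussian elimination gives $\det(s+\Delta)=s\prod_{i<L}w_i(1+v_i)$, where
\eq{
u_1=1\,,\qquad v_i=u_i+sr_i\,,\qquad u_{i+1}=\frac{v_i}{1+v_i}\,.
}
Because $r_i\ge1$, this recursion is a strict contraction and has a unique stationary law. Set $\Omega(s)=\overline{\ln(1+v)}$ in that law. Then $\int\ln(s+\lambda)\,d\mathcal N=\overline{\ln w}+\Omega(s)$, and so $\Omega'(s)=\int_0^\infty e^{-st}\Ct(t)\,dt$.

Put $U=u/\sigma$ and $V=v/\sigma$. Stationarity means that, for a test function $T$,
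\eq{
\overline{T(V)-T\big(V/(1+v)\big)}=\overline{T(U+sr/\sigma)-T(U)}\,.
\label{s:stat}
}
First take $T(x)=(1+x)^\theta$ with $0<\theta<a_1$. By concavity and Potter's bound, the right-hand side is at most
\[
\overline{(1+sr/\sigma)^\theta-1}=\frac\theta{\Gamma(1-\theta)}\int_0^\infty\frac{dk}{k^{1+\theta}}\,e^{-k}\,\Psi(ks/\sigma)=O(\sigma)\,.
\]
The quantity averaged on the left is non-negative, and is at least $(\theta/4)V^\theta\min(v,1)$ for $V\ge1$. It follows that, for $A\ge1$,
\[
{\rm Prob}(V>A)=O(A^{-\theta})\,,\qquad\overline{\ln(1+v)\one_{V>A}}=O(\sigma A^{-\theta/2})\,.
\]
So along subsequences $s\to0$, the variables $U$ and $V$ have a common limit law, and $\Omega/\sigma$ converges to its mean.

Let $F(k)$ be the Laplace transform of this law. Take $T(x)=e^{-kx}$ in Eq.~\ref{s:stat} and divide by $\sigma$. The integrand on the left is uniformly bounded and converges locally uniformly to $-kV^2e^{-kV}$. We obtain $F''=k^{a_1-1}F$. Its unique bounded solution with $F(0)=1$ is proportional to $\sqrt k\,K_\nu(2\nu k^{1/(2\nu)})$, with $K_\nu$ the modified Bessel function. Therefore
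\[
\Omega/\sigma\to-F'(0)=\nu^{2\nu}\,\Gamma(1-\nu)/\Gamma(1+\nu)\,.
\]
Both $\Omega'$ and $\Ct$ are monotone, so the monotone density theorem and Karamata's Tauberian theorem~\cite{bgt} give
\eq{
\Ct(t)\simeq\frac{\nu^{2\nu}\,\Gamma(2-\nu)}{\Gamma(\nu)\Gamma(1+\nu)}\;\sigma(1/t)\,.
}
This is Eq.~\ref{eq:C-sub} for $a<1$, and $\Ct\simeq\sqrt{\bar r/(4\pi t)}$ for $a>1$. At $a=1$ it gives $\Ct\simeq\sqrt{c\ln t/(8\pi t)}$. There $\gamma\simeq c\,t^{-1}\ln t$, so Eq.~\ref{eq:gen1} yields $\alpha=1$.

Finally, consider the configuration-dependent rates mentioned in the main text. Their generator is symmetric and satisfies $\Hc/K_0\le\Hc_1\le K_0\Hc$ for some constant $K_0$. By the min--max principle, the upper and lower limits defining their rate function lie between $\phi(K_0t)$ and $\phi(t/K_0)$. By operator monotonicity of the inverse, the Laplace transform $\hat\Ct_1(s)$ of their autocorrelation is within constant factors of $\Omega'(s)$. Since $\Ct_1$ is positive and decreasing,
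\eq{
\frac\eta t\Big[\hat\Ct_1(\eta/t)-e\,\hat\Ct_1(1/t)\Big]\le\Ct_1(t)\le\frac et\,\hat\Ct_1(1/t)\,.
}
The function $\Omega'$ varies regularly with index $-\nu<0$, so for a small fixed $\eta$ both bounds are of the order of $\Ct(t)$. Both decay exponents, and hence $\alpha$, are unchanged.

\end{document}
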